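\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Axially symmetric solutions]{A short proof of rigidity for axially symmetric solutions of the Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gui, Wang and Wei proved that in dimensions $4$ to $10$ an axially symmetric solution of the Allen-Cahn equation which is stable outside a cylinder is one dimensional. We give a short proof. It uses two test functions, $\sqrt{2W(u)}$ and $u_r$, and needs neither the second order estimates for transition layers nor a reduction to the Toda system.
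\end{abstract}

\maketitle

\section{Introduction}

This note concerns classical solutions $u:\R^{n+1}\to[-1,1]$ of the Allen-Cahn equation
\begin{equation}\label{AC}
\Delta u=W'(u).
\end{equation}
The potential $W\in C^3([-1,1])$ is assumed to have the following properties:
\begin{itemize}
\item $W$ is even, positive in $(-1,1)$, and has no critical point there other than $0$;
\item $W(\pm1)=W'(\pm1)=0$ and $W''(\pm1)=2$.
\end{itemize}
The standard example is $W(u)=(1-u^2)^2/4$. We write $g$ for the heteroclinic profile, defined by $g'=\sqrt{2W(g)}$ and $g(0)=0$. Points of $\R^{n+1}$ are written $(x,z)\in\R^n\times\R$, and $r:=|x|$.

\begin{defi}
A solution $u$ is axially symmetric if it depends only on $(r,z)$. It is stable in an open set $\Omega$ if
\[\mathcal Q(\varphi):=\int\left[|\nabla\varphi|^2+W''(u)\varphi^2\right]\geq0\]
for all $\varphi\in C_0^\infty(\Omega)$, and hence for all Lipschitz $\varphi$ with compact support in $\Omega$. It is stable outside a cylinder if it is stable in $\{r>R_0\}$ for some $R_0>0$.
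\end{defi}

Solutions of finite Morse index are stable outside a cylinder. We give a new proof of the main result of Gui, Wang and Wei \cite[Theorem 1.3]{GWW}.

\begin{thm}\label{main}
Let $3\leq n\leq9$, and let $u$ be an axially symmetric solution of \eqref{AC} which is stable outside a cylinder. In the degenerate case $W''(0)=0$, assume also that $u$ does not tend to $0$ uniformly as $r\to\infty$. Then $u$ depends only on $z$. More precisely, $u\equiv\pm1$ or $u=\pm g(z-z_0)$ for some $z_0\in\R$.
\end{thm}

The range of $n$ is optimal, by the examples in \cite{DKW} for $n=2$ and in \cite{ADW} for $n\geq10$. The results of \cite{GWW} for $n=2$ are not considered here.

When $W''(0)<0$, as in the standard example, the theorem is exactly that of \cite{GWW}. The proviso for $W''(0)=0$ is tacit there, and it cannot be omitted. Indeed, let $n=3$ and $W(t)=1-t^6/6$ for $|t|\leq1/2$. Then $u=(4+r^2/12)^{-1/2}$ solves \eqref{AC}. Since $W''(u)=O(r^{-4})$, it is stable outside a cylinder by Hardy's inequality.

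The proof in \cite{GWW} starts from the second order estimates of Wang and Wei \cite{WW}. It excludes large catenoidal necks, reduces the equation and its stability condition to a Toda system, applies an argument of Dancer and Farina to that system, and ends with a rigidity theorem for solutions with one end. Finite Morse index solutions have recently been studied without symmetry assumptions, see \cite{FS,LLW,GJL}. Those works require stability outside a compact set, and their proofs are long.

Our proof has three parts. First, the test function $\sqrt{2W(u)}$ controls the discrepancy $2W(u)-|\nabla u|^2$, which in turn controls the mean curvature of $\{u=0\}$. A weight that decays exponentially with the number of layers crossed localizes this estimate to a single layer. Second, it follows that all ends have height $O(\log r)$, with a common constant, and are at least $c\log r$ apart. So they are finite in number, and necks never have to be excluded. Third, the test function $u_r$ shows that $u$ converges as $r\to\infty$, and a Hamiltonian identity then forces $u_r\equiv0$. Apart from linear interior estimates, we only use the classical Theorems \ref{thm Modica} and \ref{thm planar} below.

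Several of the ideas are known. The test function $\sqrt{2W(u)}$ and its relation to the discrepancy appear in \cite[Section 2.2]{LLW} and in \cite[Section 2]{GJL}, which builds on \cite{OA}. Proposition \ref{prop stability} is a variant of the estimates in \cite{LLW}. Proposition \ref{prop layer} is a weak form of the curvature and separation estimates of \cite{WW}, and the weight in its proof is of Agmon type \cite{Ag}. Testing with $u_r$ times powers of $r$ goes back to Cabr\'e and Capella \cite{CC} and Villegas \cite{V} for radial solutions. Fern\'andez-Real and Ros-Oton \cite{FR} used it for axially symmetric stable solutions in dimensions at most $5$. For Hamiltonian identities see Gui \cite{G}. What we believe to be new is the localization to one layer, the count of the ends, and the resulting proof.

\medskip

We regard axially symmetric functions and sets as objects in the half plane of points $X=(r,z)$. Then $B_\ell(X)$ is a planar disc and $\iint$ denotes integration with respect to $dr\,dz$. The operators $\Delta$, $\dv$ and $\nabla^2$ are always those of $\R^{n+1}$. Positive constants $c,C$ may depend on $n$, $W$ and $u$, but not on the point or curve under consideration.

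Section \ref{sec stability} contains the stability inequality, and Section \ref{sec layer} applies it to a single layer. The ends are counted in Section \ref{sec ends}. These sections are valid for every $n\geq3$. The bound $n\leq9$ enters only in Section \ref{sec proof}, where Theorem \ref{main} is proved.

\section{A stability inequality}\label{sec stability}

From now on $n\geq3$ and $u$ satisfies the hypotheses of Theorem \ref{main}. By the strong maximum principle we may assume $|u|<1$. We recall two classical results.

\begin{thm}[Modica \cite{M1,M2}]\label{thm Modica}
Every solution $v:\R^{n+1}\to[-1,1]$ of \eqref{AC} satisfies $|\nabla v|^2\leq2W(v)$, and $R^{-n}\int_{\{|x|^2+z^2<R^2\}}\left[\frac12|\nabla v|^2+W(v)\right]$ is nondecreasing in $R$.
\end{thm}

\begin{thm}[\cite{GG,AC}]\label{thm planar}
A stable solution $v:\R^2\to[-1,1]$ of $\Delta v=W'(v)$ is constant, or equals $g(e\cdot X+b)$ for a unit vector $e$ and some $b\in\R$.
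\end{thm}

The next observation is essentially \cite[Proposition 2.2]{GWW}.

\begin{lem}\label{lem limit}
If $X_i=(r_i,z_i)$ and $r_i\to\infty$, then a subsequence of $u(X_i+\cdot)$ converges in $C^2_{loc}(\R^2)$ to $\pm1$ or to some $g(e\cdot X+b)$.
\end{lem}
\begin{proof}
By interior estimates a subsequence converges. Since $(r_i+r)^{n-1}/r_i^{n-1}\to1$, the limit is a stable solution in $\R^2$. By Theorem \ref{thm planar} it remains to exclude the limit $0$, which is unstable if $W''(0)<0$.

Suppose $W''(0)=0$. Every nonzero limit has modulus at least $g(1)$ somewhere in $\overline{B_1(0)}$. So the continuous function $X\mapsto\max_{\overline{B_1(X)}}|u|$ omits the value $g(1)/2$ in a half plane $\{r>R\}$. Hence either all limits vanish or none does, and the first case is excluded by hypothesis.
\end{proof}

Let $\psi(t):=\sqrt{2W(t)}$. It is comparable to $1-|t|$, and $|\psi'|\to\sqrt2$ as $|t|\to1$. Also $\psi''$ is bounded, because $\psi\psi''=W''-(W')^2/(2W)=O(1-|t|)$. Below, $\psi,\psi',\psi''$ are evaluated at $u$ unless another argument is shown. Put
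\[d:=g^{-1}(u),\qquad s:=1-|\nabla d|^2,\qquad \xi:=\psi^2s=2W(u)-|\nabla u|^2 .\]
Then $d\in C^3$, $\nabla u=\psi\nabla d$, and $0\leq s\leq1$ by Theorem \ref{thm Modica}. Equation \eqref{AC} becomes $\Delta d=\psi's$. Interior $C^{1,\alpha}$ and Schauder estimates for this equation give the first of the bounds
\begin{equation}\label{bounds}
|\nabla^2d|\leq C,\qquad |\nabla\log\psi|\leq C,\qquad |\nabla u|+|\nabla^2u|\leq C\psi ,
\end{equation}
and the other two follow. Differentiating $\xi=\psi^2s$ we find
\begin{equation}\label{V}
V:=\frac{\nabla\xi}{2\psi^2}=\Delta d\,\nabla d-\nabla^2d\,\nabla d,\qquad \dv V=(\Delta d)^2-|\nabla^2d|^2 .
\end{equation}

Fix $L$ so large that $W''(t)\geq1$ and $|\psi'(t)|\geq1$ for $g(L)\leq|t|<1$, and set
\[\Sigma:=\{u=0\},\qquad K:=\{|d|\leq L\}.\]
Outside $K$ we have $s\leq|\Delta d|$ and $\Delta(1-|u|)\geq1-|u|$. The latter inequality and the comparison principle on balls give
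\begin{equation}\label{decay}
\psi(X)\leq Ce^{-c\dist(X,K)} .
\end{equation}
Lemma \ref{lem limit} has the following consequences.
\begin{itemize}
\item[(a)] For every $M$, $s\to0$ uniformly on $\{|d|\leq M\}$ as $r\to\infty$.
\item[(b)] For large $r$, $\Sigma$ is an embedded $C^3$ curve with length at most $C$ in each unit disc, and each point of $K$ is within distance $L+1$ of $\Sigma$.
\item[(c)] $r^{-2}\iint_{B_{r/2}(X)}\psi^2\to0$ uniformly as $r\to\infty$.
\end{itemize}
To see (c), cover $B_{r/2}(X)$ by $Cr^2/M^2$ discs of a fixed large radius $M$. For large $r$ each contributes at most $CM$.

We will use twice the identity
\begin{equation}\label{product}
\mathcal Q(w\eta)=\int\left[w^2|\nabla\eta|^2-w\left(\Delta w-W''(u)w\right)\eta^2\right],
\end{equation}
valid for $w\in C^2$ and compactly supported Lipschitz $\eta$.

\begin{prop}\label{prop stability}
Let $G:=\psi^2|\nabla^2d|^2+\psi\xi$. If $X_0=(r_0,z_0)$ with $r_0$ large, then for every Lipschitz $\eta$ with compact support in $B_{r_0/2}(X_0)$,
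\[\iint G\eta^2\leq C\iint\psi^2|\nabla\eta|^2 .\]
\end{prop}
\begin{proof}
The weight $r^{n-1}$ is comparable to a constant on this disc, so we may integrate over $\R^{n+1}$ instead. Since $W'=\psi\psi'$, we have $\Delta\psi-W''(u)\psi=-\psi''\xi$. Stability and \eqref{product} give
\begin{equation}\label{first test}
-\int\psi\psi''\xi\,\eta^2\leq\int\psi^2|\nabla\eta|^2 .
\end{equation}
We show that $-\psi\psi''\xi$ dominates $G$ up to a divergence.

Let $\mu:=\int_{|u|}^1t\psi(t)\,dt$, so that $0\leq\mu\leq C\psi^2$ and $\nabla\mu=-u\psi^2\nabla d$. For small $\varepsilon>0$ put
\[Z:=(\psi^2-2\varepsilon\mu)V-(\psi'+\varepsilon u)\,\xi\,\nabla d .\]
As $\nabla(\psi^2-2\varepsilon\mu)=2(\psi'+\varepsilon u)\psi^2\nabla d$, the two terms of $\dv Z$ containing $\nabla d\cdot\nabla\xi$ cancel. By \eqref{V},
\begin{align*}
\dv Z&=(\psi^2-2\varepsilon\mu)\dv V-\xi\left[(\psi''+\varepsilon)\psi(1-s)+(\psi'+\varepsilon u)\psi's\right]\\
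&=-(\psi^2-2\varepsilon\mu)|\nabla^2d|^2-(\psi''+\varepsilon)\psi\xi+\mathcal R,
\end{align*}
where
\[\mathcal R=s^2\left[(\psi''+\varepsilon)\psi^3-\varepsilon\psi'(2\mu\psi'+u\psi^2)\right]\leq C(\psi+\varepsilon)\psi^2s^2\]
with $C$ independent of $\varepsilon$.

The set $\{\psi\leq\varepsilon\}$ lies outside $K$, so there $s\leq|\Delta d|$ and $\mathcal R\leq C\varepsilon\psi^2|\nabla^2d|^2$. Fix $\varepsilon$ so small that this is at most $\frac14\psi^2|\nabla^2d|^2$ and that $2\varepsilon\mu\leq\frac14\psi^2$. On $\{\psi>\varepsilon\}$ we have $\mathcal R\leq Cs\,\psi\xi\leq\frac\varepsilon2\psi\xi$ for large $r$, by (a). Thus
\[\tfrac12\psi^2|\nabla^2d|^2+\tfrac\varepsilon2\psi\xi\leq-\psi\psi''\xi-\dv Z .\]
Moreover $|Z|\leq C\psi^2(|\nabla^2d|+s)\leq C\psi\sqrt G$, since $s\leq|\Delta d|$ outside $K$ and $\psi\geq c$ in $K$. Multiplying by $\eta^2$, integrating by parts and using \eqref{first test}, we get
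\[c\int G\eta^2\leq\int\psi^2|\nabla\eta|^2+C\int\sqrt G\,|\eta|\,\psi|\nabla\eta| .\]
Young's inequality concludes the proof.
\end{proof}

\section{Curvature and separation of layers}\label{sec layer}

Let $H:=\dv(\nabla d/|\nabla d|)$ be the mean curvature of the level sets of $u$ in $\R^{n+1}$. If $\Sigma$ is parametrized by arclength, with $(\dot r,\dot z)=(\cos\theta,\sin\theta)$, then
\begin{equation}\label{ode}
\dot\theta+\frac{n-1}{r}\sin\theta=\pm H .
\end{equation}
We first bound $H$ by the discrepancy.

\begin{lem}\label{lem H}
If $|d(X)|\leq L+1$ and $r$ is large, then
\[|H(X)|\leq C\iint_{B_1(X)}\psi\xi+\frac C{r^2},\qquad |\nabla^2d(X)|\leq C\iint_{B_1(X)}\psi\xi+\frac Cr .\]
\end{lem}
\begin{proof}
In $B_1(X)$ we have $\psi\geq c$ and, by (a), $|\nabla d|\geq1/2$. Hence $|H|=|V\cdot\nabla d|/|\nabla d|^3\leq C|\nabla\xi|$.

The matrix $\nabla^2d$ consists of $n-1$ angular diagonal entries $d_r/r$ and a symmetric $2\times2$ block. This block is determined by its trace and its action on $\nabla d$. Since $\Delta d=\psi's$ and $\nabla^2d\,\nabla d=\psi's\nabla d-V$, it follows that
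\[|\nabla^2d|\leq C\left(\xi+|\nabla\xi|+r^{-1}\right).\]
By \eqref{V}, $\Delta\xi=2\psi^2\dv V+2\psi'\nabla d\cdot\nabla\xi$ and $|\dv V|\leq C|\nabla^2d|^2$. As $\xi$ and $\nabla\xi$ are bounded, we obtain
\[|\xi_{rr}+\xi_{zz}|\leq C\left(\xi+|\nabla\xi|+r^{-2}\right)\quad\text{in }B_1(X).\]
So $\xi\geq0$ solves a linear equation with bounded lower order coefficients and right hand side $O(r^{-2})$. The local maximum principle and the $W^{2,p}$ estimate \cite[Theorems 9.20 and 9.11]{GT} give
\[\xi(X)+|\nabla\xi(X)|\leq C\iint_{B_1(X)}\xi+Cr^{-2},\]
and both assertions follow.
\end{proof}

The main estimate is the following.

\begin{prop}\label{prop layer}
There are $\delta>0$ and $R_1$ such that each $X_0=(r_0,z_0)\in\Sigma$ with $r_0\geq R_1$ is the midpoint of an arc $\gamma\subset\Sigma$ of length $2\delta r_0$, and
\begin{itemize}
\item[(i)] $\int_\gamma|H|\leq C/r_0$;
\item[(ii)] $|\nabla^2d|\leq C/r_0$ in $B_{L+1}(X_0)$;
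\item[(iii)] $\Sigma\cap B_{c\log r_0}(X_0)\subset\gamma$.
\end{itemize}
\end{prop}
\begin{proof}
Discs without a specified center are centered at $X_0$. Let $\ell:=r_0/(10^4n)$ and $\delta r_0:=\ell/5$.

{\bf Step 1.} \emph{In $B_\ell$ the zero set consists of ordered graphs.}
Proposition \ref{prop stability} with a standard cutoff, together with (c), gives $\iint_{B_{r_0/4}}\psi\xi=o(1)$ as $r_0\to\infty$. Let $A\subset\Sigma$ be an arc of length at most $12\ell$ that meets $B_\ell$. By Lemma \ref{lem H}, (b) and Fubini's theorem, $\int_A|H|=o(1)$. By \eqref{ode}, the total curvature of $A$ is at most $o(1)+24n\ell/r_0<1/100$. In particular $A$ cannot close up, so every $Y\in\Sigma\cap B_\ell$ is the midpoint of such an arc $A_Y$ of length $12\ell$.

Take Cartesian coordinates $(y_1,y_2)$ centered at $X_0$, with the $y_1$ axis tangent to $\Sigma$. The arc $A_{X_0}$ contains a graph over $|y_1|\leq5\ell$ lying in $|y_2|\leq\ell/10$. If the tangent at $Y$ made an angle of at least $\pi/6$ with the $y_1$ axis, then $A_Y$ would pass from $y_2<-\ell/4$ to $y_2>\ell/4$ within $|y_1|\leq4\ell$. It would then cross $A_{X_0}$ transversally, which is impossible because $\Sigma$ is embedded.

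Hence each $A_Y$ contains a graph over $|y_1|\leq\ell$ through $Y$, with slope at most $1$. Two such graphs are equal or disjoint, and by (b) there are finitely many. Label them $\Gamma_j$ by consecutive integers from bottom to top, with $X_0\in\Gamma_0$. They cover $\Sigma\cap B_\ell$, and by (a), $|\partial_{y_2}d|\geq1/2$ on each of them.

{\bf Step 2.} \emph{Localization to $\Gamma_0$.}
Every path $P$ in $B_\ell$ from $\Gamma_j$ to $\Gamma_{j+1}$ satisfies
\begin{equation}\label{crossing}
\int_P|\nabla^2d|\geq1 .
\end{equation}
Indeed, $P$ has a subpath joining the two graphs whose interior lies strictly between them. As $d$ does not vanish on this interior, it has the same sign just above $\Gamma_j$ as just below $\Gamma_{j+1}$. So $\partial_{y_2}d$ has opposite signs at the two endpoints, and \eqref{crossing} follows.

For $X\in B_\ell$ define
\[\rho(X):=\inf\left\{\int_P|\nabla^2d|:\ P\text{ is a path in }B_\ell\text{ from }\Gamma_0\text{ to }X\right\}.\]
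Then $\rho$ is Lipschitz, vanishes on $\Gamma_0$, and $|\nabla\rho|\leq|\nabla^2d|\leq C$ almost everywhere.

Let $X\in B_{\ell/2}$. A point of $\Sigma$ nearest to $X$ lies in $B_\ell$, say on $\Gamma_j$. No other graph separates $X$ from $\Gamma_j$, so $\rho(X)\geq|j|-1$ by \eqref{crossing}. Also $\psi(X)\leq Ce^{-c\dist(X,\Gamma_j)}$, by \eqref{decay} and (b). Therefore, for any $\beta\in(0,1)$,
\[\iint_{B_{\ell/2}}\psi^2e^{-2\beta\rho}\leq C\sum_je^{-2\beta|j|}\iint_{B_{\ell/2}}e^{-c\dist(X,\Gamma_j)}\leq\frac{C\ell}{\beta}.\]
Choose $\zeta\in C_0^\infty(B_{\ell/2})$ with $\zeta=1$ in $B_{\ell/4}$ and $|\nabla\zeta|\leq C/\ell$. The function $\eta=\zeta e^{-\beta\rho}$ satisfies
\[\psi^2|\nabla\eta|^2\leq2\beta^2G\eta^2+C\ell^{-2}\psi^2e^{-2\beta\rho}.\]
Insert $\eta$ in Proposition \ref{prop stability}, and fix $\beta$ so small that the first term is absorbed. We obtain
\begin{equation}\label{one layer}
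\iint_{B_{\ell/4}}Ge^{-2\beta\rho}\leq\frac C{r_0}.
\end{equation}

{\bf Step 3.} \emph{Conclusion.}
The arc $\gamma$ lies in $\Gamma_0$, and $\rho\leq C$ in its $(L+2)$-neighborhood. By \eqref{one layer}, the integral of $\psi\xi$ over this neighborhood is at most $C/r_0$. Now (i) and (ii) follow from Lemma \ref{lem H}, using (b) and Fubini's theorem for (i).

For (iii), suppose some $\Gamma_j$ with $j\neq0$, say $j>0$, passes at distance $D\leq\log r_0$ from $X_0$. For $|y_1|\leq1$, the segment parallel to the $y_2$ axis from $\Gamma_0$ to $\Gamma_1$ has length at most $2D+2$ and lies in $B_{2D+3}$. On this segment $\int|\nabla^2d|^2\geq1/(2D+2)$ by \eqref{crossing}, and $\psi e^{-\beta\rho}\geq e^{-C(D+1)}$ by \eqref{bounds}. Integrating in $y_1$ and using \eqref{one layer} gives $e^{-C(D+1)}\leq C/r_0$. Hence $D\geq c\log r_0$.
\end{proof}

\section{Number and shape of the ends}\label{sec ends}

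By an \emph{end} we mean a graph $\{z=f(r),\ r\geq r_1\}$ contained in $\Sigma$. Two ends are identified if they agree for large $r$.

\begin{lem}\label{lem end}
There are constants $R_2>2R_1$ and $C_0$ with the following property. Let $(r(t),z(t))$ be an arclength parametrization of a component of $\Sigma\cap\{r>R_1\}$, with $r(0)\geq R_2$ and $\dot r(0)\geq0$. Then it is defined for all $t\geq0$ and eventually describes an end $z=f(r)$ with
\[\limsup_{r\to\infty}r|f'(r)|\leq C_0 .\]
\end{lem}
\begin{proof}
By Proposition \ref{prop layer}(i), if $R\geq R_1$ then
\begin{equation}\label{dyadic}
\int|H|\,dt\leq C/R\quad\text{along any piece of length at most $8R$ in }\{r\geq R\}.
\end{equation}
From \eqref{ode} we get
\begin{equation}\label{two odes}
\ddot r\geq\frac{n-1}{r}\left(1-\dot r^2\right)-|H|,\qquad \left|\frac{d}{dt}\left(r^{n-1}\dot z\right)\right|\leq r^{n-1}|H| .
\end{equation}

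Write $r_0=r(0)$. For $0\leq t\leq r_0/2$ we have $r_0/2\leq r\leq3r_0/2$, and hence $\dot r\geq-C/r_0>-1/4$. If $\dot r<1/4$ on this whole interval, then $\ddot r\geq5/(4r_0)-|H|$ there. This gives $\dot r(r_0/2)\geq5/8-C/r_0$, a contradiction when $R_2$ is large. So $\dot r(t_1)\geq1/4$ for some $t_1\leq r_0/2$.

After $t_1$, and as long as $\dot r\geq1/8$, the curve has length at most $8R$ in each strip $\{R\leq r\leq2R\}$. Summing \eqref{dyadic} over dyadic $R$ gives $\dot r\geq1/4-C/r_0>1/8$. Thus $\dot r>1/8$ for all $t\geq t_1$, and the curve is an end.

Finally, sum the second inequality of \eqref{two odes} over the same strips. Since $n\geq3$, we get $r^{n-1}|\dot z|\leq r(t_1)^{n-1}+Cr^{n-2}$, with $C$ independent of the curve. As $|f'|\leq8|\dot z|$, the lemma follows.
\end{proof}

\begin{prop}\label{prop ends}
For some $R_3$, the set $\Sigma\cap\{r\geq R_3\}$ is a finite, possibly empty, union of graphs $z=f_j(r)$, $1\leq j\leq N$, with $|f_j'(r)|\leq C/r$.
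\end{prop}
\begin{proof}
By Lemma \ref{lem end}, every end satisfies $|f(r)|\leq(C_0+1)\log r$ for large $r$. By Proposition \ref{prop layer}(iii), two distinct ends satisfy $|f(r)-\tilde f(r)|\geq c\log r$ for large $r$. So there are at most $1+2(C_0+1)/c$ ends.

Each component of $\Sigma\cap\{r>R_1\}$ that meets $\{r\geq R_2\}$ contains an end, by Lemma \ref{lem end} with a suitable orientation. Hence there are finitely many such components. Follow one of them in either direction. If $r$ is unbounded in that direction, we reach a point where $r\geq R_2$ and $\dot r\geq0$, so the curve becomes an end. Therefore $r$ is bounded on the rest of $\Sigma$.
\end{proof}

Extend the $f_j$ to Lipschitz functions on $[0,\infty)$, and put $f_0:=0$.

\begin{coro}\label{coro}
We have $|u_r|\leq C/r$ in $K$, and
\begin{equation}\label{vertical decay}
\psi\leq C\sum_{j=0}^Ne^{-c|z-f_j(r)|}\quad\text{for all }r\geq0,\ z\in\R .
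\end{equation}
In particular, the vertical slices of $K$ have bounded length.
\end{coro}
\begin{proof}
On the ends $|d_r|\leq|f_j'|\leq C/r$. By (b) and Proposition \ref{prop layer}(ii), $|d_r|\leq C/r$ in $K$ for large $r$. This proves the first assertion, since $u_r=\psi d_r$ is bounded.

By (b), for some $R$ the set $K\cap\{r\geq R\}$ lies within distance $L+1$ of the ends. In view of \eqref{decay}, it remains to show that $K\cap\{r\leq R\}$ is bounded. Suppose it contains points $(r_i,z_i)$ with $|z_i|\to\infty$. A subsequence of $u(r,z+z_i)$ converges to a solution $v$ with $|v|\leq g(L)$ at some point. The ends move off to infinity under these translations, so \eqref{decay} gives $\psi(v)\leq Ce^{-cr}$. By Theorem \ref{thm Modica}, the energy of $v$ in a ball of radius $T$ in $\R^{n+1}$ is $O(T)=o(T^n)$, and therefore zero by monotonicity. So $v\equiv\pm1$, a contradiction.
\end{proof}

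\section{The case $3\leq n\leq9$: Proof of Theorem \ref{main}}\label{sec proof}

By \eqref{bounds} and \eqref{vertical decay}, $\psi$, $\nabla u$ and $\nabla^2u$ decay exponentially as $|z|\to\infty$, locally uniformly in $r$. This justifies the integrations in $z$ below. It also shows that
\[a(r):=\int_\R u_r(r,z)^2\,dz\]
is bounded. We must prove that $a\equiv0$.

{\bf Step 1.} \emph{A first decay estimate.}
Differentiating \eqref{AC} in $r$ gives
\[\Delta u_r-W''(u)u_r=(n-1)r^{-2}u_r .\]
Let $\eta=\eta(r)$ be Lipschitz with compact support in $(R_0,\infty)$. By \eqref{product}, after removing a cutoff in $z$,
\begin{equation}\label{second test}
0\leq\frac{\mathcal Q(u_r\eta)}{|\mathbb S^{n-1}|}=\int a\left[(\eta')^2-\frac{n-1}{r^2}\eta^2\right]r^{n-1}\,dr .
\end{equation}
Since $W''(u)\geq1$ outside $K$, Corollary \ref{coro} also gives
\[\frac{\mathcal Q(u_r\eta)}{|\mathbb S^{n-1}|}\geq\iint W''(u)u_r^2\eta^2r^{n-1}\geq\int\left(a-Cr^{-2}\right)\eta^2r^{n-1}\,dr .\]
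Take $\eta=1$ on $[R,2R]$, supported in $[R/2,4R]$, with $|\eta'|\leq C/R$. Comparing the two formulas and using $a\leq C$, we get
\begin{equation}\label{first decay}
\int_R^{2R}a\,dr\leq\frac CR\quad\text{for large }R .
\end{equation}

{\bf Step 2.} \emph{Convergence as $r\to\infty$.}
Since $4(n-1)-(n-4)^2=(n-2)(10-n)>0$, we can choose $\alpha$ with
\[\frac{|n-4|}{2}<\alpha<\sqrt{n-1}.\]
For $2R_0<T<S$ use in \eqref{second test} the function
\[\eta=\chi(r)\min\left\{r^\alpha,\,T^{2\alpha}r^{-\alpha}\right\},\]
where $\chi$ is $1$ on $[2R_0,S]$, vanishes outside $[3R_0/2,2S]$, and is linear on the two remaining intervals. On $[2R_0,S]$ we have $r|\eta'|=\alpha\eta$. Estimating the contribution of $[S,2S]$ by \eqref{first decay}, we obtain
\[(n-1-\alpha^2)\int_{2R_0}^Ta\,r^{n-3+2\alpha}\,dr\leq C+CT^{4\alpha}S^{n-4-2\alpha}.\]
Let $S\to\infty$ and then $T\to\infty$. Since $2\alpha>n-4$, the integral on the left stays bounded. Since $2\alpha>4-n$, the function $r^{3-n-2\alpha}$ is integrable at infinity, so the Cauchy-Schwarz inequality gives
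\[\int_0^\infty\|u_r(r,\cdot)\|_{L^2(\R)}\,dr=\int_0^\infty\sqrt a\,dr<\infty .\]
Hence there is a function $u_\infty(z)$ such that $u(r,\cdot)-u_\infty$ belongs to $L^2(\R)$ for all $r\geq0$ and tends to $0$ in $L^2(\R)$ as $r\to\infty$. By Lemma \ref{lem limit} with $z_i=0$, either $u_\infty\equiv\pm1$ or $u_\infty=\pm g(z-z_0)$.

{\bf Step 3.} \emph{The Hamiltonian identity.}
Set
\[E(r):=\int_\R\left[\tfrac12u_z^2-\tfrac12u_r^2+W(u)\right]dz,\]
\[m:=\int_\R\psi(u_\infty)^2\,dz=\left|\int_{u_\infty(-\infty)}^{u_\infty(+\infty)}\psi(t)\,dt\right| .\]
Integration by parts in $z$ and \eqref{AC} give
\[E'(r)=\int_\R u_r\left[W'(u)-u_{zz}-u_{rr}\right]dz=\frac{n-1}{r}\,a(r)\geq0 .\]
By Theorem \ref{thm Modica}, $E(r)\leq\int_\R\psi(u(r,z))^2\,dz$. As $\psi$ is Lipschitz, the right hand side tends to $m$ when $r\to\infty$.

On the axis $u_r=0$. By \eqref{vertical decay}, $u(0,z)$ has limits as $z\to\pm\infty$, and they equal those of $u_\infty$ because $u(0,\cdot)-u_\infty\in L^2(\R)$. Therefore
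\[E(0)=\frac12\int_\R\left[u_z^2+\psi(u)^2\right]dz\geq\left|\int_\R\psi(u)u_z\,dz\right|=m .\]
So the nondecreasing function $E$ is constant, and $a\equiv0$. Thus $u=u_\infty(z)$, which proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{ADW} O. Agudelo, M. del Pino and J. Wei, Higher-dimensional catenoid, Liouville equation, and Allen-Cahn equation, \emph{Int. Math. Res. Not.} (2016), 7051--7102.

\bibitem{AC} L. Ambrosio and X. Cabr\'e, Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi, \emph{J. Amer. Math. Soc.} 13 (2000), 725--739.

\bibitem{CC} X. Cabr\'e and A. Capella, On the stability of radial solutions of semilinear elliptic equations in all of $\R^n$, \emph{C. R. Math. Acad. Sci. Paris} 338 (2004), 769--774.

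\bibitem{DKW} M. del Pino, M. Kowalczyk and J. Wei, Entire solutions of the Allen-Cahn equation and complete embedded minimal surfaces of finite total curvature in $\R^3$, \emph{J. Differential Geom.} 93 (2013), 67--131.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, On global solutions to semilinear elliptic equations related to the one-phase free boundary problem, arXiv:1811.02980.

\bibitem{FS} E. Florit-Simon, Phase transitions with bounded index: Parallels to De Giorgi's conjecture, arXiv:2602.03136.

\bibitem{GG} N. Ghoussoub and C. Gui, On a conjecture of De Giorgi and some related problems, \emph{Math. Ann.} 311 (1998), 481--491.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{G} C. Gui, Hamiltonian identities for elliptic partial differential equations, \emph{J. Funct. Anal.} 254 (2008), 904--933.

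\bibitem{GJL} C. Gui, J. Jin, Y. Liu, K. Wang, J. Wei and M. Zhao, Finite Morse index solutions of the Allen-Cahn equation I: Natural energy growth in every dimension, arXiv:2612.20838.

\bibitem{GWW} C. Gui, K. Wang and J. Wei, Axially symmetric solutions of Allen-Cahn equation with finite Morse index, arXiv:1901.11263; \emph{Trans. Amer. Math. Soc.} 373 (2020).

\bibitem{LLW} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei and K. Wu, Sheeting property and rigidity for stable solutions to the Allen-Cahn equation, arXiv:2610.08499.

\bibitem{M1} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.

\bibitem{M2} L. Modica, Monotonicity of the energy for entire solutions of semilinear elliptic equations, in \emph{Partial differential equations and the calculus of variations, Vol. II}, Birkh\"auser, 1989, 843--850.

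\bibitem{OA} OpenAI, A positive resolution of De Giorgi's conjecture in dimension eight, preprint, 2026.

\bibitem{V} S. Villegas, Asymptotic behavior of stable radial solutions of semilinear elliptic equations in $\R^N$, \emph{J. Math. Pures Appl.} 88 (2007), 241--250.

\bibitem{WW} K. Wang and J. Wei, Second order estimates on transition layers, arXiv:1810.09599; \emph{Adv. Math.} 358 (2019).

\end{thebibliography}

\end{document}
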